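\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{reduction}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{A short proof of maximal rank for $T_{\pp^n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over an algebraically closed field of any characteristic, evaluation of the
sections of $T_{\pp^n}(\ell)$ at $s$ general points has maximal rank, for all
$n$, $\ell$ and $s$. This theorem of Trung--Valla and Lauze determines the last
module in the minimal free resolution of the ideal of the points. We give an
elementary proof by a single induction on the rank. At each step we delete
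monomials until a subspace of rank one has just its share of the total
dimension, and then pass to the quotient.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $\kk$, and write $S=\kk[x_0,\dots,x_n]$,
$\pp^n=\operatorname{Proj}S$ and $T=T_{\pp^n}$. Consider a set $Z$ of $s\ge1$
general points, with homogeneous ideal $I$, and let $d$ be the least degree of
a nonzero form in $I$. The modules $L_0,\dots,L_{n-1}$ of the minimal free
resolution of $I$ have the form
\[
  L_p=S(-d-p-1)^{a_p}\oplus S(-d-p)^{b_p},
\]
and the Koszul complex gives the standard formulas (see \cite{HS})
\begin{equation}\label{betti}
  a_p=h^1\bigl(\Omega^{p+1}(d+p+1)\otimes\Ii_Z\bigr),\qquad
  b_p=h^0\bigl(\Omega^{p}(d+p)\otimes\Ii_Z\bigr).
\end{equation}
In particular $a_{n-1}=s-\binom{n+d-1}{n}$. The other exponent of the last
module is supplied by the following theorem, which we prove anew.

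\begin{theorem}\label{main}
Let $n\ge1$ and $s\ge0$. If $P_1,\dots,P_s\in\pp^n$ are general, then for every
integer $\ell$ the evaluation map
\[
  \sigma_\ell:H^0(\pp^n,T(\ell))\longrightarrow
  T(\ell)|_{P_1}\oplus\dots\oplus T(\ell)|_{P_s}
\]
is injective or surjective. Consequently, for $n\ge2$ and $s\ge1$,
\[
  a_{n-2}=\max\{0,\,ns-t\},\qquad b_{n-1}=\max\{0,\,t-ns\},
\]
where $t=h^0(\Omega^{n-1}(d+n-1))=h^0(T(d-2))$.
\end{theorem}

After partial results such as those of \cite{GM} and \cite{GGR}, Trung and
Valla \cite{TV} published an algebraic proof for all $n$ and $s$. Lauze
\cite{La} reports an objection of C.~Walter to a comparison of monomials in
that proof, and gives a geometric one. He refines the differential Horace
method, with which Hirschowitz and Simpson \cite{HS} established Lorenzini's
Minimal Resolution Conjecture \cite{Lo} for large $s$. (The full conjecture is
false; see \cite{EPSW}.) Lauze's induction runs over dimension and degree and
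carries four families of auxiliary statements, which involve points on a
hyperplane and fractions of points. The proof below has one inductive
statement and treats all $s$ together. It needs no differential lemma,
elementary transformation or fraction of a point, and it uses no result of
\cite{TV} or \cite{La}.

The tools are familiar, and we prove them in the form needed.
Lemma~\ref{project} is the analogue for spaces of sections of a principle used
for bundles on curves, together with projection from a point, by Atanasov,
Larson and Yang \cite{ALY}; see also \cite[Lemma~3.15]{LV}. Lemma~\ref{delete}
is the usual lowest-term argument; deletion of extremal monomials is used for
fat points in Dumnicki's reduction method \cite{Du}. Sets of monomials whose
slices are lexicographic segments come from the technique of compression
\cite{CL}. What is new, as far as we know, is the induction of
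Sections~\ref{segments} and~\ref{final}, which combines these tools so that
remainders modulo the rank need no separate treatment.

\section{Reduction of the problem}

Let $A=\kk[x_0^{\pm1},\dots,x_n^{\pm1}]$ be the ring of functions on the torus
$G=(\kk^*)^{n+1}$. For a finite-dimensional $\kk$-subspace $W\subset A^r$, let
$h_W(s)$ be the largest rank of an evaluation map
\[
  W\longrightarrow(\kk^r)^s,\qquad F\longmapsto(F(P_1),\dots,F(P_s)),
  \qquad P_i\in G.
\]
This rank is attained on a dense open subset of $G^s$. We say that
$W\subset A^r$ \emph{has maximal rank} if $h_W(s)=\min\{rs,\dim W\}$ for every
$s\ge0$. The inequality $\le$ always holds.

For $0\le r\le n$ put $\xi_r=(x_0,\dots,x_r)\in A^{r+1}$. For $r\ge1$ define
the $A$-linear map
\[
  \pi_r:A^{r+1}\longrightarrow A^r,\qquad
  \pi_r(f_0,\dots,f_r)=(f_0,\dots,f_{r-1})-\frac{f_r}{x_r}\,\xi_{r-1}.
\]
Its kernel is $A\xi_r$. We write $S_\delta$ for the space of forms of degree
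$\delta$.

\begin{reduction}
Theorem~\ref{main} holds provided that $\pi_n(S_\delta^{\,n+1})\subset A^n$ has
maximal rank for every $\delta\ge0$.
\end{reduction}

\begin{proof}
The theorem is clear for $T_{\pp^1}=\Oo(2)$, so let $n\ge2$. By the Euler
sequence
\[
  0\longrightarrow\Oo(\ell)\xrightarrow{\ \xi_n\ }\Oo(\ell+1)^{n+1}
  \longrightarrow T(\ell)\longrightarrow0,
\]
every section of $T(\ell)$ comes from some $F\in S_{\ell+1}^{\,n+1}$. Its value
at the point of $\pp^n$ defined by $P\in G$ is the class of $F(P)$ in
$\kk^{n+1}/\kk P$, which we may identify with $(\pi_nF)(P)\in\kk^n$. Since $G$
has dense image in $\pp^n$, this identifies $H^0(T(\ell))$ with
$\pi_n(S_{\ell+1}^{\,n+1})$, compatibly with evaluation. So each $\sigma_\ell$
has maximal rank on a dense open subset of $(\pp^n)^s$.

Only finitely many of these open sets have to be intersected. For $\ell\le-2$
there are no nonzero sections. For $\ell\ge s-1$, forms of degree $\ell+1$ take
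arbitrary values at any $s$ distinct points, so $\sigma_\ell$ is surjective.

Finally, $\Omega^{n-1}(d+n-1)\cong T(d-2)$, and $H^1(T(d-2))=0$ by the Euler
sequence. Hence \eqref{betti} says that $b_{n-1}$ and $a_{n-2}$ are the
dimensions of the kernel and cokernel of $\sigma_{d-2}$.
\end{proof}

\section{Projection and deletion}

All the subspaces in this section are finite-dimensional over $\kk$.

\begin{lemma}\label{rankone}
If $W\subset A\xi$ for some $\xi\in A^r$, then $h_W(s)=\min\{s,\dim W\}$.
\end{lemma}

\begin{proof}
Each point imposes at most one condition on $W$. As long as some nonzero
element of $W$ vanishes at the points already chosen, choose the next point
where that element does not vanish.
\end{proof}

\subsubsection*{Projection}

\begin{lemma}\label{project}
Let $2\le r\le n$ and $W\subset A^r$. Put
$\overline W=\pi_{r-1}(W)\subset A^{r-1}$ and $e=\dim W-\dim\overline W$. If
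$\overline W$ has maximal rank and
\[
  (r-1)(e-1)\le\dim\overline W\le(r-1)e,
\]
then $W$ has maximal rank.
\end{lemma}

\begin{proof}
The space $K=W\cap A\xi_{r-1}$ has dimension $e$. Evaluate at $s$ general
points. The map $(\kk^r)^s\to(\kk^{r-1})^s$ induced by $\pi_{r-1}$ sends the
image of $W$ onto that of $\overline W$, and kills the image of $K$. By
Lemma~\ref{rankone},
\[
  h_W(s)\ge h_K(s)+h_{\overline W}(s)
  =\min\{s,e\}+\min\{(r-1)s,\dim\overline W\}.
\]
The right side equals $rs$ if $s\le e-1$, and $\dim W$ if $s\ge e$.
\end{proof}

\subsubsection*{Deletion of a monomial}

A \emph{weight} is a function $w(x^a)=\sum w_ia_i$ on Laurent monomials, with
$w_i\in\mathbf Z$.

\begin{lemma}\label{delete}
Let $W=\kk^r m\oplus W'\subset A^r$, where $m$ is a monomial. Suppose that, for
some weight $w$, every Laurent monomial occurring in an element of $W'$ has
weight greater than $w(m)$. If $W'$ has maximal rank, so does $W$.
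\end{lemma}

\begin{proof}
The linear map
\[
  \varphi_z:W\longrightarrow\kk^r,\qquad
  \varphi_z(F)=z^{-w(m)}F(z^{w_0},\dots,z^{w_n})
\]
depends polynomially on $z$. For $z\in\kk^*$ it is a nonzero multiple of
evaluation at a point of $G$. For $z=0$ it takes the coefficient of $m$, so it
is surjective with kernel $W'$. Thus $\varphi_0$, together with evaluation at
$s$ fixed general points, has rank $r+h_{W'}(s)$. The rank is at least as large
for general $z$. Therefore
\[
  h_W(s+1)\ge r+h_{W'}(s)=\min\{r(s+1),\dim W\}.\qedhere
\]
\end{proof}

\section{Segments and a counting lemma}\label{segments}

Fix $\delta\ge0$. The symbol $>$ between monomials denotes the lexicographic
order with $x_0>\dots>x_n$. For a set $B$ of monomials of $S_\delta$, let
$\spn B$ be its $\kk$-span, and put
\[
  B_i=\{m\in B:\ x_i\nmid m\},\qquad
  V_r(B)=\pi_r\bigl(\spn B^{r+1}\bigr)\subset A^r\quad(1\le r\le n).
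\]
Call $B$ an \emph{$r$-segment} if, with each monomial $m$, it contains every
monomial $m'>m$ of $S_\delta$ having the same exponents of $x_{r+1},\dots,x_n$
as $m$. The empty set is allowed.

\begin{lemma}\label{count}
Let $B$ be an $r$-segment.
\begin{enumerate}
\item[(i)] We have $V_r(B)=\spn B^r\oplus\spn{B_r}\,x_r^{-1}\xi_{r-1}$. In
particular $\dim V_r(B)=r|B|+|B_r|$.
\item[(ii)] If $r\ge2$, then $|B_{r-1}|\ge(1-\frac1r)|B_r|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The space $V_r(B)$ is spanned by $\spn B^r$ and the vectors
$mx_r^{-1}\xi_{r-1}$ with $m\in B$. If $x_r\mid m$, this vector is already in
$\spn B^r$, because $mx_j/x_r>m$ for $j<r$. The remaining vectors are
independent modulo $\spn B^r$, since their first components are distinct
Laurent monomials in which $x_r$ has exponent $-1$.

(ii) Partition $B$ according to the exponents of $x_{r+1},\dots,x_n$. It
suffices to treat one part. After dividing by the common factor in those
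variables, we may suppose that $B$ consists of the $|B|$ greatest monomials of
some degree $\epsilon$ in $x_0,\dots,x_r$. The case $\epsilon=0$ is trivial, so
let $\epsilon\ge1$. List $B_r$ as $m_1>\dots>m_v$.

If $v<r$, these monomials are $x_0^{\epsilon-1}x_j$ for $0\le j<v$. None of
them involves $x_{r-1}$, so $|B_{r-1}|\ge v$.

If $v\ge r$, let $m_i'$ be obtained from $m_i$ by substituting $x_r$ for
$x_{r-1}$. The $m_i'$ are distinct. For $i<v$, the monomials $m_i>m_v$ have the
same degree and involve only $x_0,\dots,x_{r-1}$, so their exponents first
differ at one of $x_0,\dots,x_{r-2}$. Hence $m_i'>m_v$, and $m_i'\in B_{r-1}$.
This gives $|B_{r-1}|\ge v-1\ge(1-\frac1r)v$.
\end{proof}

\section{The main theorem}\label{final}

The set of all monomials of $S_\delta$ is an $n$-segment. By the lemma of
Section~2, Theorem~\ref{main} is therefore a consequence of the next statement.

\begin{theorem}\label{segment}
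For $1\le r\le n$ and every $r$-segment $B$, the space $V_r(B)\subset A^r$ has
maximal rank.
\end{theorem}

\begin{proof}
We use induction on $r$. The case $r=1$ is Lemma~\ref{rankone}. Let $r\ge2$,
and put $u=|B_r|$ and $q=\lceil u/r\rceil$. Since $r(q-1)+1\le u\le rq$,
\begin{equation}\label{share}
  (r-1)(q-1)\le u-q\le(r-1)q.
\end{equation}
For a subset $C\subset B$, define
\[
  W(C)=\spn C^r\oplus\spn{B_r}\,x_r^{-1}\xi_{r-1}\subset A^r.
\]
The second summand does not depend on $C$. We have $\dim W(C)=r|C|+u$, and
$W(B)=V_r(B)$ by Lemma~\ref{count}(i).

\medskip\noindent\emph{Deletion.}
Starting from $C=B$, delete monomials one at a time by the following rule:
among the remaining monomials with the largest exponent of $x_r$, delete the
lexicographically smallest. This is the order of increasing weight for
\[
  w(x^a)=-N^{n+1}a_r+N^na_0+N^{n-1}a_1+\dots+a_n,\qquad N\gg0.
\]
The Laurent monomials in the second summand of $W(C)$ have $a_r=-1$, so they
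have greater weight than all those of $B$. Thus Lemma~\ref{delete} applies to
\[
  W(C)=\kk^rm\oplus W(C\setminus\{m\})
\]
whenever $m$ is the next monomial to be deleted. It is therefore enough to show
that $W(C)$ has maximal rank at one stage of the process.

At every stage $C$ is an $(r-1)$-segment. Indeed $B$ is one, and monomials with
the same exponents of $x_r,\dots,x_n$ are deleted in increasing lexicographic
order. The integer $|C_{r-1}|$ is initially at least $u-q\ge0$, by
Lemma~\ref{count}(ii). It drops by at most one at each deletion, and ends at
$0$. So we can stop at a stage where
\[
  |C_{r-1}|=u-q.
\]

\noindent\emph{Projection.}
Put $c=|C|$. The map $\pi_{r-1}$ kills the second summand of $W(C)$, so
\[
  \overline W=\pi_{r-1}(W(C))=V_{r-1}(C).
\]
This space has maximal rank by induction. By Lemma~\ref{count}(i),
\[
  \dim\overline W=(r-1)c+u-q,\qquad e=\dim W(C)-\dim\overline W=c+q.
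\]
Adding $(r-1)c$ to each term of \eqref{share} gives
$(r-1)(e-1)\le\dim\overline W\le(r-1)e$. By Lemma~\ref{project}, $W(C)$ has
maximal rank.
\end{proof}

\begin{remark}
As an example, take $T_{\pp^3}(1)$, which has $36$ independent sections. Here
$B$ consists of the ten quadratic monomials. Deleting $x_3^2$, $x_2x_3$,
$x_1x_3$ leaves dimension $27$, and the projection has a kernel of dimension
$9$ and an image of dimension $18$ in $A^2$. Deleting $x_2^2$, $x_1x_2$,
$x_0x_2$ from that image leaves dimension $12$, and the next projection has
kernel and image of dimension $6$. So evaluation at $3+3+6=12$ general points
is bijective.
\end{remark}

\begin{remark}
The form of the theorem with a fraction of a point, considered in
\cite[\S2]{La}, follows from Theorem~\ref{main}. Write $h^0(T(\ell))=nq+\rho$
with $0\le\rho<n$. Then, for any point $P$ and any quotient $Q$ of
$T(\ell)|_P$ of dimension $\rho$, there are points $P_1,\dots,P_q$ for which
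\[
  H^0(T(\ell))\longrightarrow
  T(\ell)|_{P_1}\oplus\dots\oplus T(\ell)|_{P_q}\oplus Q
\]
is bijective. Indeed, the sections vanishing at $q$ general points form a space
of dimension $\rho$, which injects into the fibre at one more general point.
Dividing that fibre by a complement of the image proves the claim for one pair
$(P,Q)$. The group $\mathrm{GL}_{n+1}$ acts on $T(\ell)$ and is transitive on
such pairs, so the claim holds for all of them.
\end{remark}

\end{document}
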